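\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\swapnumbers

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kd}{k_{\Delta}}
\newcommand{\dP}{\overrightarrow{\mathcal P}}
\newcommand{\dT}{\overrightarrow{\mathcal T}}

\title{Directed paths and traces in a Tychonoff cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaucher proved that a Hausdorff saturated directed space can have a square as a trace space while the corresponding directed path space has a nontrivial fundamental group. We give a simpler proof. The underlying space is the $\Delta$-kelleyfication of a Tychonoff cube, and the directed paths follow the curves $t_a=s^{\|b-a\|}$. A single lifting criterion yields both the square and the essential loop.
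\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Presentation}
In directed topology, the executions of a concurrent program are modeled by the directed paths of a space \cite{Grandis,Book}. Forgetting the speed of an execution gives its trace, and hence a quotient map
\[
q_{u,v}:\dP(X)(u,v)\longrightarrow\dT(X)(u,v)
\]
from the directed paths between two points to their traces.

This map is a homotopy equivalence for realizations of precubical sets \cite[Proposition~2.16]{Raussen} and for saturated directed spaces with a regular map to the directed circle \cite{Clock}. It is a weak homotopy equivalence for Hausdorff saturated directed spaces whose compact subspaces are metrizable \cite{Generalized}. Gaucher discovered that the metrizability hypothesis cannot be dropped.

\begin{theorem}[{Gaucher \cite[Theorem~1.1]{Gaucher}}]\label{thm:main}
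There is a saturated directed space $X$, Hausdorff and $\Delta$-generated, with two points $u\ne v$ such that $\dT(X)(u,v)\cong[-2,2]^2$, while $\dP(X)(u,v)$ contains a loop that is not nullhomotopic. Hence $q_{u,v}$ fails to be a weak homotopy equivalence.
\end{theorem}

The proof in \cite{Gaucher}, which reappears in \cite[Section~3]{Generalized}, builds $X$ in stages. Intervals are inserted into $[-2,2]^2\times[0,1]$ by means of a plateau map and a family of interpolating maps, and the two ends of the resulting space are collapsed. One then checks that the quotient is Hausdorff and that the coordinates and the projection to the square survive the collapse where they are needed.

We replace this construction by one equation, which defines arcs in a fixed cube. The arcs have the same endpoints from the start, so nothing has to be glued. They define a partial order, which makes saturation immediate. Finally, the incidence relation between points and arcs is closed, which gives the continuity of both the trace map and its lifts. No result of \cite{Gaucher,Generalized} is used in the proof.

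\subsection*{Geometric idea}
As $d$ decreases to $0$, the graph of $t=s^d$ in the unit square tends to the union of the left and top edges (Figure~\ref{fig:powers}). The left edge reflects the indeterminacy of $0^0$. Take one coordinate $t_a$ for each point $a$ of the unit circle $A$, and attach to each point $b$ of $B=[-2,2]^2$ the curve
\[
t_a=s^{\|b-a\|}\qquad(a\in A).
\]
When $b$ lies on $A$, this curve begins with an edge of the cube, on which only $t_b$ moves. A single parameter can keep track of countably many such edges, but not of uncountably many. So a map from a finite polyhedron to $B$ lifts to directed paths exactly when its image meets $A$ in a countable set (Proposition~\ref{prop:lift}). Polygonal curves lift, and they determine the topology of $B$. The boundary of $B$ lifts too, but no disk filling it does.

The overall strategy is Gaucher's. From \cite{Gaucher} we take the square and the circle, the extra coordinate and extra interval for each point of the circle, the weighted sum of countably many coordinates, the polygonal curves, and the combination of second countability with the no-retraction theorem. He relates the insertion of intervals to the split compact spaces of \cite{Koszmider}. Encoding a point by its distances to other points goes back to Fr\'echet and Kuratowski. Our contribution is the family of arcs and the shorter argument that it allows.

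\subsection*{Regular directed paths}
Gaucher also obtains the analogue of Theorem~\ref{thm:main} for regular paths, and points out that it contradicts a weak equivalence asserted in \cite[Remark~4.6]{Reparam}. Our lifts consist of injective paths, so the same argument recovers this result (Corollary~\ref{cor:regular}).

\section{Definitions}

Put $I=[0,1]$. Products carry the ordinary product topology, and finite sets are regarded as countable.

The \emph{$\Delta$-kelleyfication} $\kd Y$ of a space $Y$ is the same set with the final topology for all continuous maps $I\to Y$. One calls $Y$ \emph{$\Delta$-generated} if $\kd Y=Y$. The space $\kd Y$ is always $\Delta$-generated, its topology is finer than that of $Y$, and it receives the same continuous maps as $Y$ from any $\Delta$-generated space, for instance from a finite polyhedron \cite{FR}.

A \emph{directed space} is a space $X$ with a set of continuous paths $I\to X$, called directed, that contains the constant paths and is stable under concatenation and under precomposition with continuous nondecreasing maps $I\to I$ \cite{Grandis}. By a \emph{reparametrization} we mean a continuous nondecreasing surjection $\varphi:I\to I$. The directed space is \emph{saturated} if a continuous path $x$ is directed as soon as $x\varphi$ is directed for some reparametrization $\varphi$ \cite[Definition~4.3]{Reparam}. A nonconstant path is \emph{regular} if it is constant on no nondegenerate interval.

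The directed paths from $u$ to $v$, with the $\Delta$-kelleyfication of the compact-open topology, form the space $\dP(X)(u,v)$. The \emph{traces} are the classes of the equivalence relation generated by $x\sim x\varphi$, for $\varphi$ a reparametrization. They form the quotient space $\dT(X)(u,v)$. This is also the quotient in the category of $\Delta$-generated spaces, because these spaces are stable under ordinary quotients.

We use two standard facts.
\begin{enumerate}
\item[(E)] \emph{Let $S$ be a set of paths in $\kd Y$, with the compact-open topology or its $\Delta$-kelleyfication, and let $K$ be a finite polyhedron. A map $L:K\to S$ is continuous if and only if $(k,\tau)\mapsto L(k)(\tau)$ is a continuous map $K\times I\to Y$.} This is the exponential law \cite[Theorem~46.11]{Munkres}, since $K$ and $K\times I$ are $\Delta$-generated.
\item[(G)] \emph{A map $g:D\to C$ into a compact space is continuous if its graph is closed.} Indeed, for $C'\subset C$ closed, $g^{-1}(C')$ is the projection to $D$ of a closed subset of $D\times C$, and this projection is a closed map.
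\end{enumerate}

\section{A closed family of arcs}

Let $B=[-2,2]^2$ and let $A\subset B$ be the unit circle of the Euclidean norm. The cube
\[
Y=I\times I^A,
\]
with coordinates $s$ and $t=(t_a)_{a\in A}$, is compact and Hausdorff. Order it coordinatewise by $\leq$, and call its least and greatest points $u$ and $v$. For $a\in A$, let $m_a$ be the vertex at which $t_a=1$ and all other coordinates vanish. For $b\in B$, put
\begin{equation}\label{eq:arc}
J_b=\bigl\{(s,t)\in Y:\ t_a=s^{\|b-a\|}\ \text{ for all }a\in A\bigr\},
\end{equation}
where \emph{the equation $t_a=0^0$ imposes no condition on $t_a$}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=4cm,y=4cm,font=\small]
\draw[->] (0,0)--(1.15,0) node[right] {$s$};
\draw[->] (0,0)--(0,1.15) node[above] {$t_a$};
\draw[gray,dotted] (1,0)--(1,1);
\draw plot[domain=0:1,samples=60] (\x,{\x*\x});
\draw (0,0)--(1,1);
\draw plot[domain=0:1,samples=60] ({\x*\x},\x);
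\draw plot[domain=0:1,samples=80] ({\x*\x*\x*\x*\x*\x},\x);
\draw[line width=2pt] (0,0)--(0,1)--(1,1);
\fill (0,0) circle (2.5pt) node[below left] {$u$};
\fill (0,1) circle (2.5pt) node[left] {$m_a$};
\fill (1,1) circle (2.5pt) node[above right] {$v$};
\end{tikzpicture}
\caption{The projection of $J_b$ to the $(s,t_a)$-plane for $\|b-a\|=2$, $1$, $1/2$, $1/6$ and, in bold, for $b=a$.}
\label{fig:powers}
\end{figure}

\begin{lemma}\label{lem:arcs}
\leavevmode
\begin{enumerate}
\item For each $b\in B$, there is an increasing homeomorphism $\gamma_b:I\to J_b$ going from $u$ to $v$.
\item If $b\ne b'$, then $J_b\cap J_{b'}=\{u,v\}$.
\item The set $F=\{(b,y):y\in J_b\}$ is closed in $B\times Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the continuous increasing path $s\mapsto(s,(s^{\|b-a\|})_{a\in A})$, in which a coordinate with exponent $0$ is constantly $1$. It ends at $v$. If $b\notin A$, it starts at $u$ and its image is $J_b$. If $b\in A$, it starts at $m_b$, and we obtain $J_b$ by first running along the edge of $Y$ from $u$ to $m_b$. In both cases the resulting path is injective, hence an embedding.

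(2) Let $(s,t)\in J_b\cap J_{b'}$. A circle is not contained in a line, so $\|b-a\|\ne\|b'-a\|$ for some $a\in A$. This rules out $0<s<1$. If $s=1$, the point is $v$. If $s=0$, the point is $u$, because each $a$ differs from $b$ or from $b'$.

(3) The function $(s,d)\mapsto s^d$ is continuous on $I\times[0,\infty)$ away from $(0,0)$. So the failure of any one equation in \eqref{eq:arc} is an open condition on $(b,s,t)$.
\end{proof}

\section{The directed structure and its traces}

Let $X=\kd Y$. This space is $\Delta$-generated and Hausdorff, and it has the same continuous paths as $Y$. Write $y\prec y'$ if $y<y'$ and some $J_b$ contains both points. This relation is transitive: if $y\prec y'\prec y''$, then $y'\notin\{u,v\}$, so $y'$ lies on only one arc. Thus $\preceq$ is a partial order on $X$. We call a continuous path \emph{directed} if it is nondecreasing for $\preceq$.

As for any partial order, this is a saturated directed structure. Stability under concatenation is transitivity, and the other two axioms are clear. If $\varphi$ is a reparametrization and $\tau<\tau'$, then $\tau=\varphi(\sigma)$ and $\tau'=\varphi(\sigma')$ with $\sigma<\sigma'$, so $x$ is nondecreasing whenever $x\varphi$ is.

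Put $P=\dP(X)(u,v)$.

\begin{lemma}\label{lem:Q}
The image of each $x\in P$ is one of the arcs, say $J_{Q(x)}$. The map $Q:P\to B$ is a continuous surjection, and its fibers are the traces.
\end{lemma}

\begin{proof}
By connectedness, $x$ passes through a point $y\notin\{u,v\}$. Since $u\prec y$, this point lies on an arc $J_b$, and on no other. Every point of $x$ is $\preceq$-comparable with $y$, so $x$ stays in $J_b$. Then $\varphi=\gamma_b^{-1}x$ is a reparametrization and $x=\gamma_b\varphi$. Hence $x$ has image $J_b$ and the same trace as $\gamma_b\in P$. Equivalent paths have equal images, so the fibers of $Q$ are exactly the traces, and $Q(\gamma_b)=b$.

The graph of $Q$ is
\[
\{(x,b)\in P\times B:\ (b,x(\tau))\in F\text{ for all }\tau\in I\}.
\]
It is closed, because $F$ is closed and evaluation at each $\tau$ is continuous. By (G), the map $Q$ is continuous.
\end{proof}

\begin{proposition}\label{prop:lift}
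Let $K$ be a finite polyhedron and $f:K\to B$ a continuous map. There is a continuous map $L:K\to P$ with $QL=f$ if and only if $f(K)\cap A$ is countable.
\end{proposition}

\begin{proof}
Suppose that $f(K)\cap A\subset\{a_1,a_2,\dots\}\subset A$. The function
\[
h(s,t)=\frac s2+\sum_{n\geq1}\frac{t_{a_n}}{2^{n+1}}
\]
is continuous on $Y$, with $h(u)=0$ and $h(v)=1$. It is strictly increasing along $J_b$ for every $b\in f(K)$. Indeed, no coordinate decreases along $J_b$, and $s$ increases strictly except on the initial edge. This edge exists only when $b$ is some $a_n$, and then $t_{a_n}$ increases strictly on it. So for $(k,\tau)\in K\times I$ there is a unique point $e(k,\tau)\in J_{f(k)}$ at which $h=\tau$. The graph of $e$ is the closed set
\[
\{(k,\tau,y)\in K\times I\times Y:\ (f(k),y)\in F,\ h(y)=\tau\},
\]
so $e$ is continuous by (G). Each $e(k,-)$ is an injective directed path from $u$ to $v$ with image $J_{f(k)}$. By (E), the formula $L(k)=e(k,-)$ defines a continuous lift.

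Conversely, let $L$ be a continuous lift and put $e(k,\tau)=L(k)(\tau)$. For each $a\in f(K)\cap A$, the image of $e$ contains $J_a$, so $e(p_a)=m_a$ for some $p_a\in K\times I$. The set $\{t_a\circ e>0\}$ is open by (E), and it contains $p_a$ but no $p_{a'}$ with $a'\ne a$. Thus the points $p_a$ are distinct and form a discrete subspace of the second countable space $K\times I$. Such a subspace is countable.
\end{proof}

\begin{proposition}\label{prop:square}
The map $Q$ is a quotient map. Hence it induces a homeomorphism $\dT(X)(u,v)\cong B$.
\end{proposition}

\begin{proof}
Let $U\subset B$ be such that $Q^{-1}(U)$ is open, and let $b_n\to b\in U$. Define a continuous curve $f:I\to B$ by $f(0)=b$ and $f(1/n)=b_n$, with affine interpolation in between. A segment contains at most two points of $A$, so $f(I)\cap A$ is countable and $f$ has a continuous lift $L$. Then $f^{-1}(U)=L^{-1}(Q^{-1}(U))$ is an open neighborhood of $0$, so $b_n\in U$ for all large $n$. Since $B$ is metrizable, $U$ is open. Both assertions now follow from Lemma~\ref{lem:Q}.
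\end{proof}

\section{A loop that cannot be filled}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to find a loop in $P$ that is not nullhomotopic. Since $\partial B$ misses $A$, Proposition~\ref{prop:lift} lifts the inclusion $\partial B\subset B$ to a loop $\ell:\partial B\to P$.

If $\ell$ were nullhomotopic, it would extend to a continuous map $L:B\to P$. The map $QL:B\to B$ has a lift, so by the same proposition it omits some point $a$ of the uncountable set $A$. It is also the identity on $\partial B$. Following it by the radial projection $B\setminus\{a\}\to\partial B$ would retract the square onto its boundary, which is impossible \cite[Corollary~2.15]{Hatcher}.

Thus $P$ has a nontrivial fundamental group at any point of $\ell$, whereas $\dT(X)(u,v)\cong B$ is contractible.
\end{proof}

\begin{corollary}[{Gaucher \cite[Corollary~5.2]{Gaucher}}]\label{cor:regular}
Let $R$ be the set of regular directed paths from $u$ to $v$ in $X$, with the compact-open topology or its $\Delta$-kelleyfication. The orbit space of $R$ under the increasing homeomorphisms of $I$ is homeomorphic to $B$, and the orbit map is not a weak homotopy equivalence.
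\end{corollary}

\begin{proof}
The path $\gamma_b\varphi$ is regular exactly when the reparametrization $\varphi$ is a homeomorphism. So $Q|_R$ is surjective and its fibers are the orbits. It is continuous, since its graph is closed as before. Proposition~\ref{prop:lift} holds with $R$ in place of $P$, because (E) applies to $R$ and the lifts constructed there consist of injective paths. The proofs of Proposition~\ref{prop:square} and Theorem~\ref{thm:main} use nothing else.
\end{proof}

\end{document}
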